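\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\POL}{POL}
\DeclareMathOperator{\bun}{B}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Generic structured matrix polynomials\\ with bounded rank and arbitrary grade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the generic complete eigenstructures of $m\times m$ structured matrix polynomials of grade $d$ and rank at most $\rho<m$. The result holds for every $d\ge1$ and for the symmetric, skew-symmetric, even, odd, palindromic, and anti-palindromic structures, with respect to real transposition, complex transposition, or conjugate transposition. It contains the known theorem on complex skew-symmetric polynomials and solves the open palindromic, alternating, and Hermitian cases. The generic sets are manifolds, and we compute their codimensions. For complex transposition we also find all irreducible components of the set of polynomials of bounded rank. There can be more components than generic eigenstructures.
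\end{abstract}

\section{Introduction}

A matrix polynomial of grade $d$, that is, of degree at most $d$, and of deficient rank can have many different complete eigenstructures, but few of them survive small perturbations that respect the rank bound. These generic eigenstructures describe typical low rank perturbations, and they underlie algorithms for nearness problems \cite{DDH}. For unstructured complex polynomials they were found in \cite{DD17}.

Dmytryshyn and Dopico \cite{DD18} proved that the complex skew-symmetric polynomials of odd grade and bounded rank have a single generic eigenstructure, with no eigenvalues and with minimal indices differing by at most one. De Ter\'an, Dmytryshyn, and Dopico extended this to even grade \cite{DDDeven}. They also treated complex symmetric pencils \cite{DDDsympen}, complex symmetric polynomials of odd grade \cite{DDDsympol}, and Hermitian pencils \cite{DDDherm}, while De Ter\'an \cite{DeT} treated complex $T$-palindromic and $T$-alternating pencils. The palindromic, alternating, and Hermitian problems for $d>1$ are listed as open in \cite[Table~1]{DDDeven}. These works also leave aside symmetric polynomials of even grade and all real structures. The approach through linearizations meets two obstacles: structured companion forms may not exist in even grade, and the closure hierarchies of most structured pencils are unknown.

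Here we extend the theorem of \cite{DD18,DDDeven} to all of these structures, in every grade, over both $\RR$ and $\CC$. To each structure we attach an explicit set $\Gamma\subseteq\CC\cup\{\infty\}$. We prove that a generic polynomial of rank at most $\rho$ has rank $\rho$, that its minimal indices differ by at most one, and that \emph{its eigenvalues are simple and lie in $\Gamma$}. We then determine exactly which numbers of eigenvalues, and which signs attached to them, occur. Skew-symmetry is the case $\Gamma=\emptyset$. Thus, for instance, there is one generic eigenstructure for real skew-symmetric polynomials, one for complex $T$-palindromic polynomials, and there are $\lfloor\rho d/2\rfloor+1$ for complex symmetric polynomials of any grade.

The proofs use no linearization. We write $P=N^\star SN$ with $S$ square and regular, move as many eigenvalues as possible from $S$ into $N$, and remove them by perturbing $N$. Factorizations through minimal bases are developed in \cite{DDV}, and their skew-symmetric form appears in \cite{DDH}, where it is combined with the theorem of \cite{DDDeven}. Extracting eigenvalues one at a time is a classical idea in symmetric factorization, see \cite{RR}, and corresponds to passing to a maximal lattice in the arithmetic of quadratic forms. What matters here is that it can be done without losing control of the degrees. The perturbation of $N$ relies on a theorem of Dopico and Van Dooren \cite{DV}.

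Section~\ref{sec:prelim} fixes the structures and recalls the facts on minimal bases that we need. Section~\ref{sec:fact} studies the factorization. The main result, Theorem~\ref{main}, is proved in Section~\ref{sec:main}. Section~\ref{sec:cod} gives the codimensions and the irreducible components, and Section~\ref{sec:concl} mentions what remains open.

Throughout, rank means normal rank, $d\ge1$, $1\le\rho\le m-1$, and $n:=m-\rho$. For skew-symmetric polynomials $\rho$ is even. Topological terms refer to the Euclidean topology unless stated otherwise, and $x_+:=\max\{x,0\}$.

\section{Preliminaries on structured matrix polynomials}\label{sec:prelim}

Let $P$ have grade $d$ and rank $\rho$, and put $\rev P(\la):=\la^dP(1/\la)$. The \emph{multiplicity} of $\mu\in\CC$ is the least order of vanishing at $\mu$ of the $\rho\times\rho$ minors of $P$. The multiplicity of $\infty$ is that of $0$ for $\rev P$. Points of positive multiplicity are \emph{eigenvalues}, those of multiplicity one are \emph{simple}, and $\delta(P)$ denotes the sum of all multiplicities. If all eigenvalues are simple, then they and the minimal indices of the left and right null-spaces form the complete eigenstructure.

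Let $\FF\in\{\RR,\CC\}$ and $\sigma,\eps\in\{1,-1\}$. For a rational matrix $A$ over $\FF$ put $A^\star(\la):=A(\sigma\la)^T$. The equation
\[
P^\star=\eps P
\]
defines the \emph{symmetric} ($\sigma=\eps=1$), \emph{skew-symmetric} ($\sigma=1$, $\eps=-1$), \emph{even} ($\sigma=-1$, $\eps=1$), and \emph{odd} ($\sigma=\eps=-1$) classes over $\FF$. The last two are called \emph{alternating}. A ninth class, the \emph{Hermitian} one, has $\FF=\CC$, $\sigma=\eps=1$, and $A^\star(\la):=A(\bar\la)^*$. Given a class, $\POL$ is the space of its $m\times m$ polynomials of grade $d$, and $\POL_\rho$ is the closed subset of those of rank at most $\rho$. Their left and right minimal indices coincide.

These nine classes cover all eighteen structures of the abstract. Indeed, the linear bijection
\begin{equation}\label{cayley}
P(\la)\mapsto(1-\la)^dP\Big(\frac{1+\la}{1-\la}\Big)
\end{equation}
turns palindromic polynomials ($\rev P=P^T$) into even ones and anti-palindromic polynomials ($\rev P=-P^T$) into odd ones. The same holds when the coefficients are conjugate transposed, and then $\la\mapsto\ii\la$ and multiplication by $\ii$ lead to the Hermitian class. Such M\"obius transformations preserve rank and minimal indices, and move the eigenvalues without changing their multiplicities \cite{MMMM}.

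In an alternating class, define $\Gamma_0\subseteq\{0,\infty\}$ by
\[
0\in\Gamma_0\iff\eps=-1,\qquad \infty\in\Gamma_0\iff(-1)^d\eps=-1 .
\]
These conditions say that the constant coefficient, respectively the coefficient of $\la^d$, is forced to be skew-symmetric. The \emph{critical set} $\Gamma$ is given by the following table.
\begin{center}
\begin{tabular}{l|l}
class&$\Gamma$\\ \hline
skew-symmetric, real or complex&$\emptyset$\\
symmetric, real or complex&$\CC\cup\{\infty\}$\\
Hermitian&$\RR\cup\{\infty\}$\\
complex alternating&$\Gamma_0$\\
real alternating&$\Gamma_0\cup(\ii\RR\setminus\{0\})$
\end{tabular}
\end{center}
Reversal replaces $\eps$ by $\sigma^d\eps$ and $\Gamma$ by its image under $\la\mapsto1/\la$.

The Hermitian, real symmetric, real even, and real odd classes are called \emph{signed}. In these four classes we put, respectively,
\[
H_P(t):=P(t),\quad P(t),\quad P(\ii t),\quad -\ii P(\ii t)\qquad(t\in\RR).
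\]
This is a Hermitian matrix. Let $t_1<\dots<t_k$ be the real points where its rank drops, and put $t_0=-\infty$, $t_{k+1}=+\infty$. The \emph{inertia sequence} of $P$ is $(\nu_0,\dots,\nu_k)$, where $\nu_j$ is the number of negative eigenvalues of $H_P(t)$ for $t_j<t<t_{j+1}$. For simple eigenvalues, the differences $\nu_{j-1}-\nu_j$ are the signs in the sign characteristic of $H_P$. We write
\[
\tilde\nu_0:=\nu_0\ \text{ if $d$ is even},\qquad \tilde\nu_0:=\rho-\nu_0\ \text{ if $d$ is odd}.
\]

A rational matrix is \emph{proper} if it is bounded at $\infty$. For a list $e=(e_1,\dots,e_\rho)$ of nonnegative integers, put $|e|:=\sum e_i$ and $\Lambda_e:=\diag(\la^{e_1},\dots,\la^{e_\rho})$. A list is \emph{balanced} if its entries differ by at most one. Let $\mathcal N_e$ be the space of $\rho\times m$ polynomial matrices $N$ over $\FF$ whose $i$th row has degree at most $e_i$; equivalently, $\Lambda_e^{-1}N$ is proper. We use three standard facts \cite{For}.
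\begin{itemize}
\item[(M1)] The rows of $N\in\mathcal N_e$ form a minimal basis with degrees $e$ if and only if $N$ has full row rank at every point of $\CC$ and $\Lambda_e^{-1}N$ has full row rank at $\infty$. Then $N$ has a polynomial right inverse and $\Lambda_e^{-1}N$ has a proper right inverse.
\item[(M2)] The right minimal indices of such a minimal basis add up to $|e|$.
\item[(M3)] In a rational subspace with minimal indices $\beta_i$, the polynomial vectors of degree at most $g$ form a space of dimension $\sum_i(g+1-\beta_i)_+$.
\end{itemize}
For $n$ indices with sum $\ell$, the dimension in (M3) is at least $(n(g+1)-\ell)_+$, with equality for all $g$ exactly when the indices are balanced. The nullity of a linear map is upper semicontinuous, so we also have:
\begin{itemize}
\item[(M4)] Among polynomials of given size, grade, rank, and sum of right minimal indices, those with balanced right minimal indices form a relatively Zariski open set.
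\end{itemize}

\begin{theorem}[\cite{DV}]\label{DV}
Let $\FF=\RR$ or $\CC$. The minimal bases with row degrees exactly $e$ and balanced right minimal indices are dense in $\mathcal N_e$.
\end{theorem}

\section{Factorizations of structured matrix polynomials}\label{sec:fact}

Let $\mathcal S_e$ be the space of $\rho\times\rho$ polynomial matrices $S$ over $\FF$ such that
\[
S^\star=\eps S,\qquad \deg S_{ij}\le d-e_i-e_j ,
\]
where a negative bound means $S_{ij}=0$. The degree condition says that $\la^{-d}\Lambda_e^\star S\Lambda_e$ is proper. Thus $N^\star SN\in\POL_\rho$ for all $N\in\mathcal N_e$ and $S\in\mathcal S_e$.

We call $(S,e)$ a \emph{core} if $S\in\mathcal S_e$ and $\det S\not\equiv0$. Then $e_i\le d$ and $2|e|\le\rho d$. The eigenvalues of the core are the zeros of $\det S$, together with $\infty$ counted $\rho d-2|e|-\deg\det S$ times. Put
\[
\widehat S:=\rev(\Lambda_e^\star S\Lambda_e),\qquad \widehat N(\la):=(\Lambda_e^{-1}N)(1/\la).
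\]
Both operations are involutions, $(\widehat S,e)$ is a core for the reversed class, $\widehat N\in\mathcal N_e$, and $\rev(N^\star SN)=\widehat N^\star\widehat S\widehat N$. The multiplicity of $\infty$ for $S$ is that of $0$ for $\widehat S$. All local notions at $\infty$ are defined through $\widehat S$, so local arguments need only be given at finite points.

\begin{lemma}\label{factor}
Let $P\in\POL$ have rank $\rho$, and let $N$ be a minimal basis of its row space, with row degrees $e$. Then $P=N^\star SN$ for a unique core $(S,e)$.

Conversely, let $(S,e)$ be a core and let $N$ be a minimal basis with row degrees $e$. Then $P=N^\star SN$ has rank $\rho$ and the right minimal indices of $N$. It has the same eigenvalues, multiplicities and, in signed classes, inertia sequence as the core. In particular, its minimal indices add up to $|e|=(\rho d-\delta(P))/2$.
\end{lemma}

\begin{proof}
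Let $R$ be any rational right inverse of $N$. Then $P=PRN$, and applying $\star$ gives $P=N^\star R^\star P$. Hence $P=N^\star SN$ with $S=R^\star PR$. As $N$ has full row rank, $S$ is unique and does not depend on $R$. The first choice of $R$ in (M1) shows that $S$ is a polynomial. The second makes $R\Lambda_e$ proper and gives the degree bounds. Clearly $S^\star=\eps S$ and $\det S\not\equiv0$.

For the converse, $P$ and $N$ have the same right null-space. The $\rho\times\rho$ minors of $P$ are the products of $\det S$, a maximal minor of $N^\star$, and a maximal minor of $N$. By (M1) the multiplicities agree, also at $\infty$. In signed classes $H_P(t)=N(z)^*H_S(t)N(z)$ with $z=t$ or $z=\ii t$, so the inertia sequences agree. The last claim follows from (M2).
\end{proof}

For $\mu\in\CC$, let $K_\mu$ be the kernel of $S(\mu)$ in $\FF(\mu)^\rho$. Here $\FF(\mu)=\RR$ if $\FF=\RR$ and $\mu$ is real, and $\FF(\mu)=\CC$ otherwise. For a constant matrix $V$, put $V^\sharp:=V^*$ in the Hermitian and real alternating classes, and $V^\sharp:=V^T$ in the others. A prime on $S$ denotes the derivative.

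\begin{definition}
A core is \emph{reduced} if each of its eigenvalues $\mu$ lies in $\Gamma$ and satisfies $v^\sharp S'(\mu)v\ne0$ for all nonzero $v\in K_\mu$.
\end{definition}

The next lemma moves eigenvalues from the core to the outer factors. It holds for any number of columns of $N$.

\begin{lemma}\label{extract}
If the core $(S,e)$ is not reduced and $N\in\mathcal N_e$, then $N^\star SN=N_1^\star S_1N_1$ for some core $(S_1,f)$ and some $N_1\in\mathcal N_f$ with $|f|>|e|$.
\end{lemma}

\begin{proof}
After reversal if necessary, there are $\mu\in\CC$ and $0\ne v\in K_\mu$ such that $\mu\notin\Gamma$ or $v^\sharp S'(\mu)v=0$. Let $q$ be the minimal polynomial of $\mu$ over $\FF$. The map $w\mapsto w(\mu)v$ from $\FF[\la]^{1\times\rho}$ onto $\FF(\mu)$ has as kernel a free module of rank $\rho$ and of codimension $\deg q$ over $\FF$. Let the rows of $T$ be a basis of this module. Then $T(\mu)v=0$ and $\deg\det T=\deg q$, so $\det T$ is a constant multiple of $q$.

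By unimodular row operations on $T$ we may assume that $T\Lambda_e$ is row reduced, with row degrees $f$. Then $B:=\Lambda_f^{-1}T\Lambda_e$ and $B^{-1}$ are proper, and $|f|=|e|+\deg q$. Put
\[
N_1:=TN,\qquad S_1:=(T^{-1})^\star ST^{-1}.
\]
We have $S_1^\star=\eps S_1$, and the matrices
\[
\Lambda_f^{-1}N_1=B\Lambda_e^{-1}N,\qquad
\la^{-d}\Lambda_f^\star S_1\Lambda_f=(B^{-1})^\star(\la^{-d}\Lambda_e^\star S\Lambda_e)B^{-1}
\]
are proper. It remains to show that $S_1$ has no finite pole. Its finite poles are roots of $qq^\star$. Since $S_1^\star=\eps S_1$, and $S_1$ is real when $\FF=\RR$, it suffices to examine $\mu$.

The pole of $T^{-1}$ at $\mu$ is simple, with residue $vy^T$ for some vector $y$. Hence $ST^{-1}$ is analytic at $\mu$, and we are done unless $q^\star(\mu)=0$. This happens in exactly three cases: $\mu\in\Gamma$; the class is skew-symmetric; the class is even and $\mu=0$. In all three, $(T^{-1})^\star$ has a simple pole at $\mu$ with residue of the form $xv^\sharp$, and $v^\sharp S(\mu)=0$ because $S(\mu)^\sharp=\eps S(\mu)$. So the principal part of $S_1$ at $\mu$ is
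\[
\frac{v^\sharp S'(\mu)v}{\la-\mu}\,xy^T .
\]
In the first case it vanishes by the choice of $v$. In the other two it vanishes because $v^\sharp=v^T$ and $S'(\mu)$ is skew-symmetric.
\end{proof}

The eigenvalues that cannot be extracted can still be separated.

\begin{lemma}\label{split}
A core whose eigenvalues are simple and lie in $\Gamma$ is reduced. Every reduced core $(S,e)$ has the following properties.
\begin{itemize}
\item[\rm(a)] In the complex symmetric and complex alternating classes, its eigenvalues are simple.
\item[\rm(b)] In a signed class, the eigenvalue corresponding to $t_j$ has multiplicity $|\nu_j-\nu_{j-1}|$, and $\infty$ has multiplicity $|\nu_k-\tilde\nu_0|$.
\item[\rm(c)] If it has a multiple eigenvalue, then there are cores $(S_1,e)$, with $S_1$ arbitrarily close to $S$, that have more distinct eigenvalues.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu\in\Gamma$ be a finite eigenvalue of any core. Let the $h$ columns of $V$ be a basis of $K_\mu$, and put $\Phi:=V^\sharp S'(\mu)V$. Complete $V$ to an invertible matrix $U=[V\ W]$. Then $U^\sharp S(\mu)U=0\oplus W^\sharp S(\mu)W$, and the second block is invertible. For a constant matrix $E$ and small real $s$, the Schur complement of the second block in $U^\sharp(S(\la)+sE)U$ is
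\begin{equation}\label{schur}
(\la-\mu)\Phi+sV^\sharp EV+O(|\la-\mu|^2+s^2).
\end{equation}
Taking $s=0$, we see that $\mu$ has multiplicity at least $h$, with equality if and only if $\Phi$ is invertible. This proves the first assertion.

Now let the core be reduced. If $v^\sharp S'(\mu)v$ is a complex quadratic form on $K_\mu$, then $h=1$, since such a form in two or more variables has a nontrivial zero. So $\mu$ is simple, which gives (a). Otherwise $V^\sharp=V^*$, and $\Phi$ is a nonzero scalar multiple of a positive definite Hermitian matrix. Then $\mu$ has multiplicity $h$, and by \eqref{schur} the number of negative eigenvalues of $H_S$ changes by $\pm h$ at the corresponding point. For $t\ne0$, the matrix $H_{\widehat S}(t)$ is congruent to $\pm t^dH_S(\pm1/t)$, with signs independent of $t$. Its jump at $0$ therefore has size $|\nu_k-\tilde\nu_0|$. This gives (b).

For (c), assume that $h\ge2$, so that $\Phi$ is a multiple of a definite matrix. Let $J:=\{i:2e_i\le d\}$. Since $S_{ij}=0$ for $i,j\notin J$, a vector $v$ whose entries in $J$ vanish has $v^*S'(\mu)v=0$. Hence the rows of $V$ indexed by $J$ have rank $h$. Choose $i,j\in J$ indexing independent rows. With $u_i$ the coordinate vectors, put
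\[
E:=u_iu_i^T\ \text{ if }\eps=1,\qquad E:=u_iu_j^T-u_ju_i^T\ \text{ if }\eps=-1 .
\]
Then $E\in\mathcal S_e$, and $V^*EV$ is nonzero and Hermitian or skew-Hermitian. It is not a multiple of $\Phi$, because $v^*Ev=0$ for a nonzero $v\in K_\mu$ with $v_i=0$. Thus $\Phi^{-1}V^*EV$ is diagonalizable and not scalar, and $\det(z\Phi+V^*EV)$ has at least two distinct roots. Substitute $\la=\mu+sz$ in \eqref{schur} and divide by $s$. By Hurwitz's theorem, $S+sE$ has at least two distinct eigenvalues near $\mu$ for small $s\ne0$. It also has an eigenvalue near each of the other eigenvalues of $S$.
\end{proof}

\section{Generic structured matrix polynomials with bounded rank and fixed grade}\label{sec:main}

Let $\mathcal G$ be the set of $P\in\POL$ that have rank $\rho$, balanced minimal indices, and only simple eigenvalues, all lying in $\Gamma$. In the symmetric and Hermitian classes we also require that $\infty$ is not an eigenvalue. The \emph{type} of $P\in\mathcal G$ is $(\delta;\nu_0,\dots,\nu_k)$ in the signed classes and $\delta$ in the others, where $\delta=\delta(P)$. The \emph{bundle} $\bun(\tau)$ consists of all $P\in\mathcal G$ of type $\tau$.

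By Lemma~\ref{factor}, the minimal indices of $P\in\mathcal G$ are
\begin{equation}\label{indices}
\underbrace{\beta+1,\dots,\beta+1}_{\ell-n\beta},\ \underbrace{\beta,\dots,\beta}_{n(\beta+1)-\ell},
\qquad\text{where }\ \ell:=\frac{\rho d-\delta}2,\quad\beta:=\Big\lfloor\frac\ell n\Big\rfloor .
\end{equation}
So the type fixes the complete eigenstructure up to the values of the eigenvalues. Put $\eta:=1$ if the class is alternating, $\rho$ is odd, and $\infty\in\Gamma_0$, and put $\eta:=0$ otherwise.

\begin{theorem}\label{main}
In each of the nine classes, for all $d\ge1$ and $1\le\rho\le m-1$ (with $\rho$ even in the skew-symmetric classes),
\[
\POL_\rho=\bigcup_\tau\overline{\bun(\tau)},
\]
where $\tau$ runs over the following types.
\begin{itemize}
\item[\rm(a)] Real or complex skew-symmetric: the single type $\delta=0$.
\item[\rm(b)] Complex even or odd: a single type, with no eigenvalues if $\rho$ is even, and with set of eigenvalues $\Gamma_0$ if $\rho$ is odd.
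\item[\rm(c)] Complex symmetric: all $\delta$ with $0\le\delta\le\rho d$ and $\delta\equiv\rho d\pmod2$.
\item[\rm(d)] Signed classes: all integer lists $(\delta;\nu_0,\dots,\nu_k)$, $k\ge0$, such that
\[
\delta\le\rho d,\qquad0\le\nu_j\le\rho,\qquad|\nu_j-\nu_{j-1}|=1,\qquad|\nu_k-\tilde\nu_0|=\eta,
\]
and, in addition,
\begin{center}
\begin{tabular}{ll}
Hermitian:&$\delta=k$;\\
real symmetric:&$\delta-k$ is even and nonnegative;\\
real even:&$\delta=k+\eta$ and $\nu_{k-j}=\nu_j$ for all $j$;\\
real odd:&$\delta=k+\eta$ and $\nu_{k-j}=\rho-\nu_j$ for all $j$.
\end{tabular}
\end{center}
\end{itemize}
These bundles are nonempty and open in $\POL_\rho$. In particular, none of them meets the closure of another, and none can be omitted.
\end{theorem}

\begin{proof}
\emph{Step 1: $\mathcal G$ is dense in $\POL_\rho$.}
Let $\mathcal U$ be a nonempty open subset of $\POL_\rho$. Suppose that $P\in\mathcal U$ has rank $\rho_1<\rho$. Choose a real constant matrix $C$ whose $\rho-\rho_1$ rows are independent modulo the row space of $P$. Let $S_0$ be $I$ if $\eps=1$, $\la I$ in the odd classes, and an invertible real skew-symmetric matrix in the skew-symmetric classes. By Lemma~\ref{factor} for rank $\rho_1$, the polynomial $P+sC^TS_0C$ has rank $\rho$ for all real $s\ne0$. So $\mathcal U$ always contains a polynomial of rank $\rho$.

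Consequently there are a core $(S,e)$ and $N\in\mathcal N_e$ with $N^\star SN\in\mathcal U$. Among all such choices take one with $|e|$ maximal and, subject to this, with the largest number of distinct eigenvalues of the core. By Lemma~\ref{extract} the core is reduced, and by Lemma~\ref{split}(c) its eigenvalues are simple. In the symmetric and Hermitian classes, replace $S_{ij}(\la)$ by
\[
(1+s\la)^{d-e_i-e_j}S_{ij}\big(\la/(1+s\la)\big)
\]
with small real $s\ne0$. The eigenvalues remain simple and in $\Gamma$, and all are now finite. Finally, perturb $N$ slightly according to Theorem~\ref{DV}. By Lemma~\ref{factor} the resulting product lies in $\mathcal G\cap\mathcal U$.

\medskip\noindent
\emph{Step 2: the bundles are open.}
For finite $\mu\in\Gamma$, let $\iota(z)$ be $z$, $\bar z$, $-z$, or $-\bar z$ in the symmetric, Hermitian, complex alternating, or real alternating class, respectively. The map $\iota$ preserves the discs centred at $\mu$, and it carries the zeros of any nonzero $g\in\FF[\la]$ to those of $g^\star$. Hence, counting multiplicities,
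\begin{equation}\label{evenzeros}
g^\star g\ \text{ has an even number of zeros in every disc centred at }\mu .
\end{equation}

Let $P=N^\star SN\in\mathcal G$ be factored as in Lemma~\ref{factor}, and let $Q\in\POL_\rho$ be close to $P$. Then $Q$ has rank $\rho$, so it has a factorization $N_Q^\star S_QN_Q$ of the same kind. By compactness of $\CC\cup\{\infty\}$, all eigenvalues of $Q$ lie in small discs around those of $P$.

Fix an eigenvalue $\mu$ of $P$, which we may assume finite. Choose a real $m\times\rho$ matrix $C$ with $N(\mu)C$ invertible. Then $\det(C^TPC)$ has a simple zero at $\mu$. By Rouch\'e's theorem,
\[
\det(C^TQC)=g^\star g\det S_Q,\qquad g:=\det(N_QC),
\]
has exactly one zero in a small disc around $\mu$. By \eqref{evenzeros} it is a zero of $\det S_Q$. Being unique, it is fixed by $\iota$ and so lies in $\Gamma$. In the real symmetric class, uniqueness also shows that it is real exactly when $\mu$ is.

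Thus the eigenvalues of $Q$ are simple and lie in $\Gamma$, and $\delta(Q)=\delta(P)$. By Lemma~\ref{factor} and (M4), $Q\in\mathcal G$. In signed classes, $H_Q$ and $H_P$ have the same inertia at a chosen point of each interval $(t_j,t_{j+1})$, since they are close and both have rank $\rho$ there. So $Q$ has the type of $P$.

\medskip\noindent
\emph{Step 3: only the listed types occur.}
Let $P\in\mathcal G$ have core $(S,e)$. Case (a) holds because $\Gamma=\emptyset$, and (c) because $\delta=\rho d-2|e|$. At a point of $\Gamma_0$, the matrix $S(0)$ or $\widehat S(0)$ is skew-symmetric of size $\rho$ and has nullity at most one. It is therefore singular exactly when $\rho$ is odd. This gives (b), and shows that $\infty$ has multiplicity $\eta$ in the signed classes. Now (d) follows from Lemma~\ref{split}(b), from the conjugate symmetry of the eigenvalues of real polynomials, and from the identity $H_P(-t)=\eps\overline{H_P(t)}$ in the real alternating classes.

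\medskip\noindent
\emph{Step 4: all the listed types occur.}
In cases (a) and (b) this follows from Step~1. In cases (c) and (d) it suffices to find a regular $\rho\times\rho$ polynomial $P_0$ of grade $d$ in the class that has exactly $\delta-\eta$ finite eigenvalues, all simple and in $\Gamma$, and, in case (d), the prescribed inertia sequence. Nothing is required of $P_0$ at $\infty$.

Indeed, apply Lemma~\ref{extract} repeatedly, starting from the core $(P_0,0)$ and $N=I_\rho$. This gives $P_0=T^\star ST$ with $(S,e)$ reduced. By \eqref{evenzeros}, $\det T$ is constant, so $S$ has the finite eigenvalues and the inertia sequence of $P_0$. In case (d), $\infty$ has multiplicity $\eta$ for this core, by Lemma~\ref{split}(b). In case (c), its multiplicity is at most one and is congruent to $\rho d-\delta$ modulo $2$, so it is zero. For an $m$-column minimal basis $N$ as in Theorem~\ref{DV}, the product $N^\star SN$ then has the required type.

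In case (c), take for $P_0$ a diagonal polynomial whose determinant has degree $\delta$ and distinct roots. We turn to case (d).

\smallskip
\emph{A diagonal model.} Choose real $t_1<\dots<t_k$ with $t_{k+1-j}=-t_j$. Let $a_j$ be the number of decreases in $\nu_0,\dots,\nu_j$, and put $b_j:=a_j+\nu_j$. Let $W_j\subseteq\mathbb Z/\rho\mathbb Z$ consist of the residues of the integers in $[a_j,b_j)$. It has $\nu_j$ elements. At each step exactly one of $a_j,b_j$ increases by one, so consecutive sets $W_j$ differ in exactly one residue. For each residue $i$, let
\[
p_i(t):=\pm\prod(t-t_j),
\]
where $j$ runs over the steps at which $i$ enters or leaves the set. Choose the sign so that $p_i<0$ on $(t_j,t_{j+1})$ exactly when $i\in W_j$. Then $\diag(p_i)$ has the simple finite eigenvalues $t_1,\dots,t_k$ and the prescribed inertia sequence.

We check that $\deg p_i\le d$. This degree is the number of integers congruent to $i$ in $[0,a_k)$ plus the number in $[\nu_0,b_k)$. We have
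\[
2a_k=k+\nu_0-\nu_k,\qquad2b_k=k+\nu_0+\nu_k,\qquad k+\eta\le\rho d .
\]
If $d$ is even, both intervals have length at most $\rho d/2$, and the bound follows. If $d$ is odd, then $a_k\le\nu_0+\rho(d-1)/2$ and $b_k\le\rho(d+1)/2$. After a shift of the second interval by $\rho(d-1)/2$, the two intervals are disjoint and lie in $[0,\rho d)$, so the bound holds again. This settles the Hermitian class.

\smallskip
\emph{Real alternating classes.} In the even class, the symmetry of the $\nu_j$ gives $a_{k-j}=b_k-b_j$ and $b_{k-j}=b_k-a_j$. So the involution $\pi(i):=b_k-1-i$ maps $W_j$ onto $W_{k-j}$. In the odd class, $a_{k-j}=a_k-a_j$ and $b_{k-j}=a_k+\rho-b_j$. So $\pi(i):=a_k-1-i$ maps the complement of $W_j$ onto $W_{k-j}$. In both classes $p_{\pi(i)}(t)=\eps p_i(-t)$. For each pair $i\ne\pi(i)$, replace the block $\diag(p,q)=\diag(p_i,p_{\pi(i)})$ by the unitarily similar block
\[
\frac12\begin{bmatrix}p+q&-\ii(p-q)\\ \ii(p-q)&p+q\end{bmatrix}.
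\]
The resulting Hermitian polynomial $H$ satisfies $H(-t)=\eps\overline{H(t)}$ for real $t$. Hence $P_0(\la):=H(-\ii\la)$ is real even if $\eps=1$, and $P_0(\la):=\ii H(-\ii\la)$ is real odd if $\eps=-1$. In both cases $H_{P_0}=H$.

\smallskip
\emph{The real symmetric class.} We add nonreal eigenvalues to $\diag(p_i)$, one conjugate pair at a time. First, as long as some $p_i$ has degree at most $d-2$, multiply it by a monic real quadratic with new nonreal roots. When this stops, all degrees are $d$ or $d-1$. The condition $\nu_k=\tilde\nu_0$ says that, among the $p_i$ of degree $d-1$, the leading coefficients $1$ and $-1$ occur equally often. Pair them accordingly, and replace the pairs $\diag(p,q)$, one after another, by
\[
\begin{bmatrix}p&s\la^d\\ s\la^d&q\end{bmatrix}
\]
with small real $s\ne0$. As $s\to0$, the determinant $pq-s^2\la^{2d}$ has $2d-2$ roots tending to the simple roots of $pq$, and two roots asymptotic to $\pm\ii/s$. So every operation of either kind adds one nonreal pair, keeps the finite eigenvalues simple, and preserves the inertia sequence. The number of finite eigenvalues runs through $k,k+2,\dots,\rho d$, and we stop when it equals $\delta$.
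\end{proof}

\begin{remark}
For $\FF=\CC$ and $\rho=2r$, part (a) together with \eqref{indices} is the main theorem of \cite{DD18} when $d$ is odd, and of \cite{DDDeven} when $d$ is even. By (b) and \eqref{cayley}, a generic complex $T$-palindromic polynomial of rank at most $\rho$ has no eigenvalues if $\rho d$ is even, and has only the simple eigenvalue $-1$ if $\rho d$ is odd.
\end{remark}

\begin{remark}
Our Hermitian types record the order of the signs along the real line. If, as in \cite{DDDherm}, only the numbers of positive and negative signs are recorded, then (d) gives $\rho d/2+1$ generic eigenstructures for even $d$. For odd $d$, each $k\le\rho d$ with $k\equiv\rho\pmod2$ allows $\min\{k,\rho\}+1$ values of $\nu_0$, and the total is
\[
\Big(\Big\lfloor\frac\rho2\Big\rfloor+1\Big)\Big\lfloor\frac{\rho+3}2\Big\rfloor+\frac{\rho(\rho+1)(d-1)}2 .
\]
For $d=1$ this is the number obtained in \cite{DDDherm}.
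\end{remark}

\section{Codimensions and irreducible components}\label{sec:cod}

Outside the Hermitian class, for every integer $j$ the scalar polynomials $p=\eps p^\star$ of degree at most $d+2j$ form a space of dimension $(\kappa+\theta j)_+$, where
\[
(\kappa,\theta)=(0,0),\quad(d+1,2),\quad(\lfloor d/2\rfloor+1,1),\quad(\lceil d/2\rceil,1)
\]
in the skew-symmetric, symmetric, even, and odd classes, respectively. Put $M:=m(d+1)-\rho$. Dimensions are taken over $\FF$, except in the Hermitian class, where they are real.

\begin{theorem}\label{codim}
Each bundle in Theorem~\ref{main} is a submanifold of $\POL$, with the following codimension.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
skew-symmetric&$\frac12(n-1)M$\\
symmetric&$\frac12\big((n+1)M+(n-1)\delta\big)$\\
even or odd&$\frac12n(M+\delta+2\kappa-d-1)$\\
Hermitian&$n(M+\delta)$
\end{tabular}
\end{center}
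\end{theorem}

\begin{proof}
Let $P=N^\star SN\in\bun(\tau)$ be factored as in Lemma~\ref{factor}. Let the columns of $K$ be a minimal basis of its right null-space, with the degrees $\beta_1,\dots,\beta_n$ listed in \eqref{indices}. Let $\mathcal K$ and $\mathcal A$ be the spaces of $m\times n$ polynomial matrices whose $j$th column has degree at most $\beta_j$ and $d+\beta_j$, respectively. Let $\mathcal C$ be the space of $n\times n$ polynomial matrices whose $(i,j)$ entry has degree at most $d+\beta_i+\beta_j$. Write $\mathcal C=\mathcal C^+\oplus\mathcal C^-$, where $\mathcal C^\pm$ is defined by $C^\star=\pm\eps C$.

The map $Z\mapsto K^\star Z$ sends $\mathcal A$ onto $\mathcal C$. Indeed, the null-space of $K^\star$ has the minimal basis $N^\star$, with degrees $e_i\le d$. By (M3), on vectors of degree at most $g=d+\beta_j$ the map has nullity $\rho(g+1)-\ell$. Its rank is therefore $n(g+1)+\ell=\sum_i(g+\beta_i+1)$, as required. Hence, for $K_1\in\mathcal K$ near $K$, the spaces
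\[
\mathcal Z(K_1):=\{Z\in\mathcal A:K_1^\star Z\in\mathcal C^+\}
\]
form a vector bundle of rank $\dim\mathcal A-\dim\mathcal C^-$. The map $(K_1,P_1)\mapsto P_1K_1$ is a section of it over a neighbourhood of $(K,P)$ in $\mathcal K\times\POL$.

We claim that its derivative $(\dot K,\dot P)\mapsto\dot PK+P\dot K$ is onto $\mathcal Z(K)$. The argument is an explicit form of the usual \v Cech computation on the projective line. Let $Z\in\mathcal Z(K)$. For any rational left inverse $L$ of $K$, the matrix
\[
Q:=ZL+\eps(ZL)^\star-(KL)^\star ZL
\]
satisfies $Q^\star=\eps Q$ and $QK=Z$. The two choices of $L$ given by (M1) yield a polynomial solution $Q_0$ and a solution $Q_\infty$ with $\la^{-d}Q_\infty$ proper. Their difference annihilates $K$. As in Lemma~\ref{factor}, it equals $N^\star WN$ for a rational $W=\eps W^\star$. Let $NR=I$ and put $X:=\frac12RS^{-1}WN$. Then
\[
XK=0,\qquad PX+X^\star P=Q_0-Q_\infty .
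\]
Write $X=X_0-X_\infty$ with $X_0$ polynomial and $X_\infty$ proper, and set
\[
\dot P:=Q_0-PX_0-X_0^\star P=Q_\infty-PX_\infty-X_\infty^\star P,\qquad\dot K:=X_0K=X_\infty K .
\]
The first expressions show that $\dot P$ and $\dot K$ are polynomials, and the second ones bound their degrees. So $\dot P\in\POL$, $\dot K\in\mathcal K$, and $\dot PK+P\dot K=Z$. This proves the claim.

Near $(K,P)$, the solutions of $P_1K_1=0$ thus form a manifold $\mathcal I$ of codimension $\dim\mathcal A-\dim\mathcal C^-$ in $\mathcal K\times\POL$. On $\mathcal I$ we have $P_1\in\POL_\rho$, hence $P_1\in\bun(\tau)$ by openness. For every $P_1\in\bun(\tau)$, (M3) shows that $\{K_1\in\mathcal K:P_1K_1=0\}$ has dimension $\sum_{i,j}(\beta_j+1-\beta_i)=n^2$ over $\FF$. This space therefore depends continuously on $P_1$, so the projection $\mathcal I\to\bun(\tau)$ is open. It is also the kernel of the differential of the projection $\mathcal I\to\POL$, which consequently has constant rank. By the rank theorem, $\bun(\tau)$ is a submanifold near $P$.

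Over $\FF$ we have $\dim\mathcal A-\dim\mathcal K+n^2=mnd+n^2=nM$. Outside the Hermitian class we obtain
\begin{equation}\label{cod}
\cod\bun(\tau)=nM-\dim\mathcal C^-=nM-\binom{n+1}2(d+1)+n\kappa-(n+1-\theta)\ell .
\end{equation}
In the Hermitian class the real codimension is $2nM-n^2(d+1)-2n\ell$. Substituting $2\ell=\rho d-\delta$ and $M=n(d+1)+\rho d$ gives the table.
\end{proof}

The first row agrees with the codimension in \cite{DD18}. For polynomials, the bundles are not defined by a group action, and their closures need not be irreducible. The next theorem says exactly when they are.

\begin{theorem}\label{components}
Let $\FF=\CC$. The number of irreducible components of the algebraic set $\POL_\rho$ is:
\begin{itemize}
\item[\rm(a)] one in the skew-symmetric and even classes;
\item[\rm(b)] in the odd class, two if $d$ and $\rho$ are both even, and one otherwise;
\item[\rm(c)] in the symmetric class, $\lfloor\rho d/2\rfloor+1+x$, where $x=\lfloor d/2\rfloor$ if $\rho=2$, $x=1$ if $\rho\ge3$ and $d$ is even, and $x=0$ otherwise.
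\end{itemize}
The closure of a bundle with $\delta>0$ is always irreducible.
\end{theorem}

\begin{proof}
The bundles are disjoint and open in $\POL_\rho$, and their union is dense. So it is enough to find the components of each bundle closure. Fix $\tau$. For $e_1\le\dots\le e_\rho$ with $|e|=\ell$, let $Y_e$ be the set of $P\in\bun(\tau)$ whose row space has minimal indices $e$. These finitely many sets partition $\bun(\tau)$.

By Lemma~\ref{factor}, $Y_e$ is the image under $(N,S)\mapsto N^\star SN$ of a Zariski open subset of $\mathcal N_e\times\mathcal S_e$. The conditions defining this subset are that $N$ is as in Theorem~\ref{DV}, that $\det S\not\equiv0$, and, in the symmetric class, that $\det S$ has $\delta$ distinct roots. No further condition arises in the alternating classes, because for odd $\rho$ every point of $\Gamma_0$ is an eigenvalue of every core. Thus a nonempty $Y_e$ is constructible and irreducible, and its Euclidean and Zariski closures agree.

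Suppose that $Y_e\ne\emptyset$. A point of the fibre over $P$ is determined by $N$, so by (M3) the fibres have dimension
\[
\sum_{i,j}(e_i+1-e_j)_+=\rho^2+\sum_{i,j}(e_i-e_j-1)_+ .
\]
Put $h_{ij}:=(e_i+e_j-d-1)_+$ and $c_i:=(\theta e_i-\kappa)_+$. Then $\dim\mathcal N_e=m(\ell+\rho)$ and
\[
\dim\mathcal S_e=\binom\rho2(d+1)+\rho\kappa-(\rho-1+\theta)\ell+\sum_{i<j}h_{ij}+\sum_ic_i .
\]
Comparison with \eqref{cod} and with $\dim\POL=\binom m2(d+1)+m\kappa$ gives
\[
\Delta(e):=\dim\bun(\tau)-\dim Y_e=\sum_{i,j}(e_i-e_j-1)_+-\sum_{i<j}h_{ij}-\sum_ic_i .
\]
By Theorem~\ref{codim}, $\bun(\tau)$ has the same dimension at all its points. Hence the components of its closure are the closures of the nonempty $Y_e$ with $\Delta(e)=0$. They are distinct, since the $Y_e$ are disjoint and constructible.

Write $j':=\rho+1-j$. We have $e_j+e_{j'}\le d$, since otherwise $S$ would contain a zero block of size $j'\times j$ and be singular. Rewrite
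\begin{equation}\label{defect}
\Delta(e)=\sum_{i,j}\big[(e_i-e_{j'}-1)_+-h_{ij}\big]+\sum_{i<j}h_{ij}+\sum_i(h_{ii}-c_i).
\end{equation}
The terms of the first two sums are nonnegative. For the third, put $a:=2e_i-d$. If $a\le1$, then $h_{ii}=c_i=0$. If $a\ge2$, then $h_{ii}=a-1$, while
\begin{equation}\label{ci}
c_i=0,\quad a-1,\quad\lceil a/2\rceil-1,\quad\lfloor a/2\rfloor
\end{equation}
in the skew-symmetric, symmetric, even, and odd classes, respectively. So every term of \eqref{defect} is nonnegative.

There is exactly one balanced list with sum $\ell$. Suppose that $e$ is not balanced and $\Delta(e)=0$. The term $(i,j)=(\rho,\rho)$ of the first sum gives $e_1+e_\rho=d$, so $2e_\rho-d=e_\rho-e_1\ge2$. By \eqref{ci}, either the class is symmetric, or it is odd and $e_\rho-e_1=2$. For $i\ne j$ we have $h_{ij}=0$, and hence $e_i-e_{j'}\le1$. In particular, $e_\rho-e_l\le1$ and $e_l-e_1\le1$ whenever $1<l<\rho$. This leaves only the lists
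\begin{align*}
&(j,d-j),\quad0\le j<\lfloor d/2\rfloor,&&\text{in the symmetric class with }\rho=2,\\
&(\tfrac d2-1,\tfrac d2,\dots,\tfrac d2,\tfrac d2+1),\quad d\text{ even},&&\text{in the odd class, or the symmetric class with }\rho\ge3 .
\end{align*}
All of them have $\delta=0$. In the odd class this forces $\rho$ to be even, by Theorem~\ref{main}(b).

Conversely, in these cases each displayed list, as well as the balanced list with sum $\rho d/2$, satisfies $e_j+e_{j'}=d$ for all $j$, and all terms of \eqref{defect} vanish. An invertible constant anti-diagonal matrix $S=\eps S^T$ is a core for it, so $Y_e\ne\emptyset$ by Theorem~\ref{DV}. In every other case the balanced list is the only candidate, and it gives a component because $\bun(\tau)\ne\emptyset$. Counting the lists proves the theorem.
\end{proof}

The extra component in even grade has a counterpart in the theory of vector bundles on curves, namely Mumford's parity invariant for orthogonal bundles \cite{Mum} and its analogue for anti-invariant bundles \cite{Zel}. The proof above does not use those results.

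\section{Conclusions and future work}\label{sec:concl}

The uniqueness theorem for skew-symmetric matrix polynomials is one case of a rule that holds for all the classical structures, in every grade, over the real and the complex numbers. Under a rank bound $\rho<m$, the eigenvalues that persist generically are simple and lie in the critical set, and the minimal indices share the remaining degree as evenly as possible. The parity of the grade is no obstacle to this rule, although it affects the admissible signs and the number of irreducible components.

Two questions are not answered here. The first is to count the connected components of the real and Hermitian bundles. The second is to describe the closure relations among the nongeneric eigenstructures. Theorem~\ref{components} suggests that, for symmetric and odd polynomials, such a description should keep track of the minimal indices of the row space as well as the complete eigenstructure.

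\end{document}
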